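# The geodesic distance of scale invariant Sobolev metrics on spaces of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the scale invariant Sobolev metric of order two we determine, up to a constant factor, the geodesic distance between any two closed immersed curves in $\mathbb R^d$, $d\ge3$. It is the logarithm of the size of the smallest loop of Lorentz transformations carrying one tangent field to the other. In the plane the same formula holds if the angle between the tangents has bounded oscillation. In general there is also a winding term, which we determine up to an iterated logarithm. For every order $n\ge2$ we obtain a corresponding estimate for the distance from a fixed shape. As an application, every finite metric space embeds in the shape space of plane curves, after rescaling, with universally bounded distortion.

1. Introduction — how far apart are two curves?
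2. The Lorentz group and the lower bounds
3. Keeping curves closed
4. The distance for the metric of order two
5. Metrics of higher order
6. Examples

## 1. Introduction — how far apart are two curves?

A Riemannian metric on the space of curves should tell us which shapes are alike, and it should give that space a global geometry. These are the two aims with which Michor and Mumford begin [MM2]. Both depend on knowing the geodesic distance, which is an infimum over all deformations and can be far smaller than the obvious deformations suggest. For the $L^2$-metric it is zero [MM1]. In this paper we find its order of magnitude for a family of complete metrics introduced in [MM2].

Let $S^1=\mathbb R/\mathbb Z$ and $d\ge2$. We write $\operatorname{Imm}$ for the space of smooth immersions $c:S^1\to\mathbb R^d$ *modulo translations*, and $B_i=\operatorname{Imm}/\operatorname{Diff}^+(S^1)$ for shape space. A curve has length $\ell$, arclength derivative $D_s$ and unit tangent $v=D_sc$. We mostly use normalized arclength $\sigma$, measured from $\theta=0$:
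$$d\sigma=ds/\ell,\qquad D=\ell D_s .$$
The scale invariant Sobolev metrics of [MM2, 4.8] are
$$G^n_c(h,h)=\int_{S^1}\big(\ell^{-3}|h|^2+A\,\ell^{2n-3}|D_s^nh|^2\big)\,ds,\qquad A>0 .$$
We take $n\ge2$. Adding intermediate derivatives gives equivalent metrics. The induced distance on $\operatorname{Imm}$ is $\operatorname{dist}_n$. The distance between shapes $[c_0],[c_1]$ is the infimum of $\operatorname{dist}_n(c_0,c_1\circ\varphi)$ over reparametrizations. Constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d,n,A$ unless we say otherwise.

For the homogeneous metric of order one on plane curves, geodesics are explicit [YMSM], but that metric is incomplete. Distance estimates for orders one and two were given in [MYS]. Completeness for $n\ge2$ was proved for constant coefficients in [BMM, B], and for $G^n$ by Bruveris and Møller-Andersen [BM]; see [BHM] for fractional orders. These completeness proofs are the closest earlier work. They compare the metric with a flat Sobolev norm on a metric ball, with constants depending on its center and radius. We know of no earlier two-sided estimate of the distance that is uniform over the whole space for any of these complete metrics.

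Attach to a curve the field of null vectors $Z=(|c_\theta|,c_\theta)$ in Minkowski space $\mathbb R^{1+d}$. Let $\mathcal L=SO_0(1,d)$ be the connected Lorentz group. For a function $f$ on $S^1$ put
$$\|f\|_Z=\sup|f|+\|Df\|_{L^2(\sigma)},$$
using the operator norm for matrices. Define
$$\nu_Z(M)=\|M-I\|_Z+\|M-M^T\|_Z^{1/2},\qquad \Lambda(c_0,c_1)=\inf\nu_{Z_0}(M),$$
where the infimum is over smooth contractible loops $M:S^1\to\mathcal L$ with $MZ_0=Z_1$. This is a variational problem in the single variable $\theta$, and no deformations enter it. Our main result, Theorem 4.5, says that for $d\ge3$ and all pairs of curves, near or far,
$$\boxed{\ \operatorname{dist}_2(c_0,c_1)\asymp\log\big(1+\Lambda(c_0,c_1)\big).\ }$$

Two plane curves lie in the same component exactly when $v_1=e^{i\beta}v_0$ for a continuous $\beta:S^1\to\mathbb R$, which we call the *angle* from $c_0$ to $c_1$. For integers $k\ge1$, let $N_k=N_k(\beta)$ be the largest number of arcs with disjoint interiors such that the values of $\beta$ at the ends of each arc differ by at least $4\pi k$. Put
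$$\tau=\max_k\,k\log(1+N_k),\qquad \bar\tau=\sum_k\log(1+N_k).$$
Then for $d=2$ the result is
$$\boxed{\ \log(1+\Lambda)+\tau\ \lesssim\ \operatorname{dist}_2(c_0,c_1)\ \lesssim\ \log(1+\Lambda)+\bar\tau.\ }$$
Both winding terms vanish if $\operatorname{osc}\beta<4\pi$. The $k$-th term of $\bar\tau$ is at most $\min(\log(1+N_1),\tau/k)$, and it is zero for $k>\tau/\log2$. Hence
$$\tau\le\bar\tau\lesssim\tau\log\big(2+\log(1+N_1)\big)\le\tau\log(2+\tau).\tag{1}$$
We do not close this gap in general.

For arbitrary $n$ we estimate the distance from a fixed shape $[c_*]$, such as a circle. Let
$$E_n(c)=\ell^{2n-3}\int|D_s^nc|^2ds,$$
so that $E_2=\ell\int\kappa^2ds$ is the normalized bending energy. For $d\ge3$, Theorem 5.5 gives, with constants depending also on $c_*$,
$$\boxed{\ 1+\operatorname{dist}_n([c_*],[c])\asymp|\log\ell|+\log E_n(c).\ }$$
In the plane a term between $\tau$ and $\tau\log(2+\tau)$ must be added.

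The paper is arranged as follows. In section 2 a deformation of a curve becomes a linear equation for $Z$, and this gives the lower bounds. The same linearization is known for the bicycle equation [F, LT, BLPT]. Our bound for winding is related to the log-Hölder continuity of the density of states and of rotation numbers [CS, GK].

Section 3 removes two constraints: that the curves stay closed, and that only boosts occur as generators. We use commutators, as in the ball-box theorem [NSW], and we close curves by a Lorentz transformation, much as polygons are closed in [KM]. What remains resembles the exponential length of a Banach–Lie group [ADM], except that the norm changes with the curve.

Section 4 constructs short paths. After a curve has been stretched by $e^R$ in one direction, at cost $R$, certain modifications become exponentially cheap. This is the familiar distortion of unipotent subgroups, as used in [LMR]. We combine it with an argument of Gromov for contracting loops [G], and with chaining in the manner of Dudley [D]. Section 5 treats higher orders.

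Section 6 works out examples and proves the embedding theorem for finite metric spaces. It also shows that the logarithmic law fails for the second order metric with constant coefficients.

## 2. The Lorentz group and the lower bounds

### 2.1. The setting

For a path of curves put $z=c_\theta$ and $g=D_s(\partial_tc)$. Then $\partial_tz=|z|g$ and $\int g\,d\sigma=0$. With $h=\partial_tc$ we have $D(h/\ell)=g$ and
$$G^n_c(h,h)=\int\big(|h/\ell|^2+A|D^{n-1}g|^2\big)\,d\sigma .$$
By the Poincaré inequality, the speed modulo translations is comparable to $\|g\|_{n-1}$, the norm of $H^{n-1}(\sigma)$. In terms of $Z=(|z|,z)$ the motion is linear:
$$\partial_tZ=\hat gZ,\qquad \hat g=\begin{pmatrix}0&g^T\\ g&0\end{pmatrix}.$$
The Lie algebra $\mathfrak l$ of $\mathcal L$ is the sum of these symmetric matrices and of $\mathfrak{so}(d)$, and $[\hat a,\hat b]=ab^T-ba^T$.

For a unit vector $\omega$, put $u_\pm=|z|\pm\langle z,\omega\rangle$ and let $w$ be the component of $z$ normal to $\omega$. Then $u_+u_-=|w|^2$. The *boost* $a_r=\exp(r\hat\omega)$ multiplies $u_\pm$ by $e^{\pm r}$ and fixes $w$. It turns tangents by less than $\pi$, and it multiplies $|z|$ by $\cosh r+\langle v,\omega\rangle\sinh r$.

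A *configuration* is any smooth map $z:S^1\to\mathbb R^d\setminus\{0\}$, or the corresponding $Z$. It has its own $\ell,\sigma,D,v$, and it is reparametrized like a derivative. It is *closed* if $\bar v=\int v\,d\sigma$ vanishes. The closed configurations are the points of $\operatorname{Imm}$.

The norm $\|\cdot\|_Z$ is submultiplicative. For a loop $M$ in $\mathcal L$ we have $\|M^{-1}\|_Z=\|M\|_Z$, and $M$ changes $|z|$ by a factor between $|M|^{-1}$ and $|M|$. Since $\|Df\|_{L^2(\sigma)}^2=\ell\int|f_\theta|^2|z|^{-1}d\theta$, it follows that
$$\|f\|_{MZ}\le\sup|M|\cdot\|f\|_Z.\tag{2}$$

A *relaxed path* is a path of configurations together with a generator $X_t:S^1\to\mathfrak l$, piecewise smooth in $t$, such that $\partial_tZ=XZ$. Its length is $\int\|X_t\|_{Z_t}dt$. Let $\delta(Z,Z')$ be the infimum of the lengths of relaxed paths from $Z$ to $Z'$. A path of curves is a relaxed path with $X=\hat g$, and its relaxed length is at most $C$ times its $G^n$-length.

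### 2.2. The holonomy of a path

**Lemma.** *Consider a relaxed path of length $R$ starting at $Z_0$. Let $M$ be the final value of the solution of $\partial_tM_t=X_tM_t$, $M_0=I$. Then $\|M-I\|_{Z_0}\le e^{2R}-1$. If all $X_t$ are symmetric, then $\nu_{Z_0}(M)\le3(e^{2R}-1)$.*

**Proof.** Let $r(t)$ be the length up to time $t$. Then $|M_tM_u^{-1}|\le e^{r(t)-r(u)}$ for $u\le t$, and $|M-I|\le e^R-1$. By (2), $\int\|X_t\|_{Z_0}dt\le e^R-1$. With $D$ taken at $Z_0$,
$$DM=\int MM_t^{-1}(DX_t)M_t\,dt,$$
so $\|DM\|_{L^2}\le e^R(e^R-1)$. This proves the first claim. For symmetric $X$,
$$M-M^T=\int\big(X_t(M_t-I)-(M_t-I)^TX_t\big)dt,$$
and this has norm at most $2(e^{2R}-1)^2$. ∎

The loop $M$ is contractible, and $MZ_0$ is the end of the path. Hence $\log(1+\Lambda)\lesssim\operatorname{dist}_n$.

### 2.3. A lower bound for winding

**Proposition.** *If two plane curves are joined by a path of curves of relaxed length $R$, then $\tau\le2R$.*

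**Proof.** Let $0\le t\le1$, identify $\mathbb R^2$ with $\mathbb C$, and write $v=e^{i\alpha}$. Then $\partial_t\alpha=\operatorname{Im}(ge^{-i\alpha})$ and $\beta=\alpha(\cdot,1)-\alpha(\cdot,0)$.

Suppose $N=N_k\ge1$. The total variation of $g(\cdot,t)$ is at most $\|g\|_{Z_t}$. So one of the $N$ arcs has ends $x,y$ with
$$\beta(y)-\beta(x)\ge4\pi k,\qquad \int_0^1\rho\,dt\le R/N,\quad\text{where }\rho(t)=|g(x,t)-g(y,t)|.$$
Let $S_t$ be the real matrix of $q\mapsto g(x,t)\bar q$, and let $J$ be rotation by $\pi/2$. Solve
$$\partial_tq_\lambda=\tfrac12(S_t+\lambda\rho J)q_\lambda,\qquad q_\lambda(0)=e^{i\alpha(x,0)/2}\in\mathbb R^2 .$$
For real $\lambda$, the function $\psi_\lambda=2\arg q_\lambda$ satisfies
$$\partial_t\psi_\lambda=\operatorname{Im}\big(g(x,t)e^{-i\psi_\lambda}\big)+\lambda\rho,$$
and $\psi_0=\alpha(x,\cdot)$. Choose the branch of $\alpha(y,\cdot)$ with $\alpha(x,0)-2\pi<\alpha(y,0)\le\alpha(x,0)$. Comparison of scalar equations gives $\alpha(y,1)\le\psi_1(1)$, so
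$$\psi_1(1)-\psi_0(1)>4\pi k-2\pi\ge2\pi k .$$
Therefore
$$\Phi(\lambda)=q_0(1)^Tq_\lambda(1)/|q_0(1)|^2$$
has at least $k$ zeros in $[0,1]$.

Now allow $\lambda\in\mathbb C$ and $q_\lambda\in\mathbb C^2$. Then $\Phi$ is entire and $\Phi(0)=1$. Gronwall's inequality gives $\log|\Phi(\lambda)|\le R+|\lambda|R/(2N)$. By Jensen's formula on the circle $|\lambda|=1+N$, we get $k\log(1+N)\le2R$. ∎

## 3. Keeping curves closed

### 3.1. Small distances

**Lemma.** *There is $\varepsilon_0>0$ such that $\operatorname{dist}_2(Z,MZ)\lesssim\nu_Z(M)$ whenever $Z$ and $MZ$ are closed and $\nu_Z(M)\le\varepsilon_0$.*

**Proof.** Put $\varepsilon=\nu_Z(M)$. All error terms refer to $\|\cdot\|_Z$. Write $\log M=\hat b+\Omega$ with $\Omega$ skew. Then $b=O(\varepsilon)$, and $2\Omega=\log M-\log M^T=O(\varepsilon^2)$. Integrating the spatial part of $MZ-Z$ shows that $\bar b=\int b\,d\sigma=O(\varepsilon^2)$.

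For a real function $f$, put $\zeta=e^{2\pi i\sigma}$ and $a=\int f\bar\zeta\,d\sigma$. The identity
$$f=\operatorname{Re}\big[(f\bar\zeta-a)\,\zeta+(a\bar\zeta)\,\zeta^2\big]$$
writes $f$ as a sum of four products of two real functions of mean zero. Apply it to the entries of $\Omega/\varepsilon^2$. We obtain
$$\Omega=\sum_j[\hat x_j,\hat y_j]$$
with boundedly many terms, where $x_j,y_j$ are $O(\varepsilon)$ and have mean zero.

On successive unit time intervals let $g^0$ take the value $b-\bar b$ and then, for each $j$, the values $-y_j,-x_j,y_j,x_j$. Solve
$$\partial_tH_t=\hat gH_t,\qquad H_0=I,\qquad g=g^0-\int g^0d\sigma_t,$$
where $\sigma_t$ belongs to $H_tZ$. This is an ordinary differential equation in $C^0$ with $g$ bounded, so the solution exists throughout. It is smooth in $\theta$, because the correction depends only on $t$. Since $\int g\,d\sigma_t=0$, the configurations $H_tZ$ form a path of closed curves, of length $O(\varepsilon)$.

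We have $d\sigma_t=(1+O(\varepsilon))\,d\sigma$ pointwise, so $g-g^0=O(\varepsilon^2)$. The final value $H$ therefore satisfies
$$\log H=\int\hat g_t\,dt+\tfrac12\iint_{u<t}[\hat g_t,\hat g_u]\,du\,dt+O(\varepsilon^3)=\log M+S+O(\varepsilon^3),$$
where $S=O(\varepsilon^2)$ is symmetric. By the Campbell–Hausdorff formula, $\log(MH^{-1})=-S+O(\varepsilon^3)$. Hence
$$\nu_{HZ}(MH^{-1})\le C\varepsilon^{3/2}\le\varepsilon/2 .$$
Repeat the construction with $HZ$ and $MH^{-1}$. The lengths add up to $O(\varepsilon)$, and the configurations reached converge to $MZ$ in $H^1$. The straight segments from them to $MZ$ have lengths tending to zero. ∎

### 3.2. Large distances

**Proposition.** *For closed configurations, $\operatorname{dist}_2(Z,Z')\lesssim1+\delta(Z,Z')$.*

**Proof.** Define the *spread* of a configuration by
$$\operatorname{sp}Z=\|v-\bar v\|_{L^2(\sigma)}=(1-|\bar v|^2)^{1/2}.$$
Since $\int Z\,d\theta=\ell\,(1,\bar v)$, we have $|\partial_t\bar v|\lesssim\sup|X|$ along relaxed paths. We first modify a relaxed path so that its spread is bounded below, and then close it up.

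*Step 1.* Suppose $\operatorname{sp}Z_*<1/10$. Put $\omega=\bar v/|\bar v|$, so that $\|v-\omega\|_{L^2}\le\sqrt2\operatorname{sp}Z_*$. In this step and the next, $\sigma$ and $L^2$ refer to $Z_*$. For $0\le\lambda\le1$ and an integer $m\ge1$, let $W_\lambda$ be rotation through $\lambda\sin2\pi m\sigma$ in a fixed plane containing $\omega$. Put $\Delta f=f(\sigma+\frac1{2m})-f(\sigma)$. Since $|\Delta(W_\lambda\omega)|=2|\sin(\lambda\sin2\pi m\sigma)|$, we get
$$\|\Delta(W_\lambda v)\|_{L^2}\ge\lambda-3\operatorname{sp}Z_*.\tag{3}$$
The left side is at most $2\operatorname{sp}(W_\lambda Z_*)$. Taking $\lambda=m=1$, we see that every configuration is at bounded $\delta$-distance from one of spread at least $1/10$.

A relaxed path of length $R$ from $Z$ to $Z'$ can thus be replaced by at most $R+1$ consecutive paths of bounded length, whose ends have spread at least $1/10$.

*Step 2.* We claim that each of these can be replaced by a path of bounded length, with the same ends, whose spread stays above a constant $\eta>0$.

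Suppose the path contains a point $Z_*$ of spread less than $\eta$. Write the path as $M_tZ_*$, $0\le t\le1$, where $\|M_t\|_{Z_*}\le C$ by 2.2. Follow instead $M_0W_uZ_*$ for $0\le u\le\lambda$, then $M_tW_\lambda Z_*$, and then $M_1W_uZ_*$ backwards. By (2) the length is at most $Cm$.

On the first and last parts $\bar v$ changes by at most $C\lambda$, independently of $m$. Fix $\lambda>0$ so small that the spread there is at least $1/20$.

On the middle part, $W_\lambda v$ is a Lipschitz function of $M_t$ and of the unit tangent of $M_tW_\lambda Z_*$. The arclength measures are comparable, and $\|\Delta M_t\|_{L^2}\le C/m$. So (3) gives
$$\lambda-3\eta\le C\big(\operatorname{sp}(M_tW_\lambda Z_*)+1/m\big),$$
with $C$ independent of $m$. Choosing $m$ large and $\eta$ small proves the claim.

*Step 3.* We now have a relaxed path $Z_t$ of length $\lesssim1+R$ and spread at least $\eta$. Let $B_t$ be the boost which takes $(1,\bar v_t)$ to the time axis. It is bounded, it is Lipschitz with respect to length, and it equals $I$ at both ends. Each $B_tZ_t$ is closed.

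Cut the path into pieces of a small fixed length $\varepsilon$. If a piece from $t$ to $t'$ has holonomy $M$, then $\|B_{t'}MB_t^{-1}-I\|_{B_tZ_t}\lesssim\varepsilon$ by 2.2 and (2). So Lemma 3.1 joins $B_tZ_t$ to $B_{t'}Z_{t'}$ at bounded cost. ∎

## 4. The distance for the metric of order two

### 4.1. Unipotent loops

For orthonormal $\omega,u\in\mathbb R^d$ put
$$Y=Y_{\omega,u}=\hat u+u\omega^T-\omega u^T\in\mathfrak l.$$
Then $Y^3=0$ and $[\hat\omega,Y]=-Y$. These elements span $\mathfrak l$.

**Lemma.** *For every configuration $Z$ and smooth real function $f$,*
$$\delta(Z,\exp(fY)Z)\lesssim\log(2+\|f\|_Z).$$

**Proof.** Put $F=2+\|f\|_Z$ and $U=\exp(fY)$, so that $\|U\|_Z\le F^2$. We use the identity
$$U=a_{-R}\exp(e^{-R}fY)\,a_R .\tag{4}$$
The constant boosts cost $R$ each. However, $a_R$ shrinks the parts of the curve with tangent near $-\omega$, which makes the middle factor expensive there. We deal with this by first rotating the curve slightly.

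For a constant $Q\in SO(d)$ put
$$\mathcal I(Q)=\int\frac{|Df|^2\,d\sigma}{\cosh R+\langle Qv,\omega\rangle\sinh R}.$$
Since $a_R$ multiplies the total length by at most $e^R$,
$$\|e^{-R}f\|_{a_RQZ}\le e^{-R}F+e^{-R/2}\mathcal I(Q)^{1/2}.$$
The function $(\cosh R+\langle\cdot,\omega\rangle\sinh R)^{1-d}$ is the Jacobian of the action of $a_R$ on the sphere of directions, so its mean is $1$. By Hölder's inequality the Haar mean of $\mathcal I$ is at most $F^2$.

The rotations $Q=\exp\Omega$ with $|\Omega|\le F^{-6}$ form a set of measure at least $F^{-C}$. One of them therefore has $\mathcal I(Q)\le F^{C+2}$, whatever $R$ is. For $R=C'\log F$ with $C'$ large, the middle factor of (4) then has bounded cost. Thus $\delta(QZ,UQZ)\lesssim\log F$.

Finally $\delta(Z,QZ)\le1$. The path $U\exp(t\Omega)Z$ from $UZ$ to $UQZ$ has generator $U\Omega U^{-1}$, so its length is at most $1$ by (2). ∎

### 4.2. Contracting loops in boundedly many steps

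**Lemma.** *Let $d\ge3$ and let $\Sigma$ be $\operatorname{Spin}(d)$ or $S^{d-1}$, with base point $o$. Fix a small $\varepsilon>0$. Let $\gamma$ be a smooth loop in $\Sigma$ with $\|\gamma'\|_{L^2}\le K$, where $K\ge2$. Then there are loops $o=\gamma_0,\gamma_1,\dots,\gamma_m=\gamma$ with $m\le C$, consecutive ones being uniformly $\varepsilon$-close, such that $\|\gamma_j\|_{C^n}\le K^C$ for $j<m$. If $\gamma=o$ near $0$, the same holds for all $\gamma_j$. Here $C$ depends also on $\varepsilon$.*

**Proof.** Fix a finite $\varepsilon/10$-net containing $o$, and a smooth path from $o$ to each net point, constant for $o$ itself. For each ordered pair of net points at distance at most $3\varepsilon/10$, choose a smooth map of a square into $\Sigma$ as follows. Its bottom edge is $o$, it agrees with the two chosen paths near the vertical edges, and its top edge follows the short geodesic. Such maps exist because $\Sigma$ is simply connected, and finitely many suffice.

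Cut $S^1$ into at most $CK^2$ equal arcs whose images have diameter at most $\varepsilon/10$. Move the images of the division points to nearest net points, and glue the corresponding squares. This gives a homotopy from $o$ to a loop $\varepsilon$-close to $\gamma$. Its time derivative is bounded, and its first $n$ derivatives along the circle are at most $K^C$. Slice it at boundedly many times. ∎

### 4.3. General loops

**Proposition.** *Let $M$ be a contractible loop in $\mathcal L$ and $F=2+\|M\|_Z$. If $d\ge3$, then $\delta(Z,MZ)\lesssim\log F$. If $d=2$ and $\beta$ is the angle from $Z$ to $MZ$, then*
$$\delta(Z,MZ)\lesssim(1+\operatorname{osc}\beta)\log F,$$
*and $S^1$ can be cut into at most $F^C$ arcs of equal $\sigma$-length, on each of which $\operatorname{osc}\beta\le20$.*

**Proof.** We factor $M$ into loops whose partial products have norm at most $F^C$. By (2), it does not matter at which intermediate configuration the norms are measured.

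Choose a basis $Y_j$ of $\mathfrak l$ among the elements of 4.1. The map $(f_j)\mapsto\prod\exp(f_jY_j)$ is a chart near $I$. So 4.1 gives $\delta(Z,MZ)\lesssim\log F$ whenever $\sup|M-I|$ is below a fixed small constant.

In general, use the Iwasawa decomposition
$$M=QT,\qquad Q\in SO(d),\qquad T=\exp(r\hat e_1)\prod_{j=2}^d\exp(f_jY_{e_1,e_j}).$$
In an orthonormal eigenbasis of $\hat e_1$, ordered by eigenvalue, $T$ is triangular with positive diagonal. So this is the Gram–Schmidt factorization, and $Q$, $e^{\pm r}$, $f_j$ have norm at most $F^C$.

The elements $\hat e_1$ and $Y_{\pm e_1,e_2}$ span a copy of $\mathfrak{sl}_2$. If $n_\pm$ denote the elementary matrices of $SL_2(\mathbb R)$, then
$$\operatorname{diag}(\lambda,\lambda^{-1})=n_+(\lambda)\,n_-(-\lambda^{-1})\,n_+(\lambda-1)\,n_-(1)\,n_+(-1).$$
Taking $\lambda=e^{r/2}$, we see that $T$ is a product of boundedly many loops as in 4.1. Thus $\delta(Z,TZ)\lesssim\log F$.

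The loop $Q$ is contractible. For $d\ge3$, lift it to $\operatorname{Spin}(d)$ and apply 4.2 in the coordinate $\sigma$. This writes $Q$ as a product of boundedly many loops which are uniformly close to $I$ and have norm at most $F^C$.

For $d=2$, the map $T$ fixes the direction $-e_1$, so it turns tangents by less than $2\pi$. Hence $Q=e^{i\beta'}$ with $|\beta'-\beta|<2\pi$ and $\|D\beta'\|_{L^2}\le F^C$. This gives the required arcs. After subtracting a multiple of $2\pi$ from $\beta'$, we split it into $C(1+\operatorname{osc}\beta)$ equal small parts and apply the first case to each. ∎

### 4.4. Distributing arclength

The last bound charges $\log F$ for every turn. To improve it, we give more room to the large oscillations of $\beta$.

**Lemma.** *Let $\beta:S^1\to\mathbb R$ be continuous with $\beta(0)=0$. Suppose $S^1$ is cut, starting at $0$, into arcs $I_1,\dots,I_m$ on which $\operatorname{osc}\beta\le20$. Let $P\ge0$ be least with $N_{2^P}=0$, and put*
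$$K_j=2^{P-j}\min(m,1+N_{2^j})\qquad(0\le j\le P).$$
*Then $2^P\lesssim\min(m,1+\tau)$ and $\sum_{j<P}2^j\log K_j\lesssim\bar\tau$.*

*Moreover, there are numbers $\mu_l\ge1/(2m)$ of sum $1$ with the following property. If a smooth coordinate $x$ gives each $I_l$ the length $\mu_l$, then there are smooth functions $\beta_0,\dots,\beta_P$ vanishing near $0$, with $\beta_P=0$ and*
$$|\beta_j-\beta|\lesssim2^j,\qquad|\partial_x^r\beta_j|\lesssim2^jK_j^r\quad(1\le r\le n).$$

**Proof.** If $P\ge1$, then $N_{2^{P-1}}\ge1$. Hence $2^{P-1}\log2\le\tau$ and $4\pi\,2^{P-1}\le20m$. The bound for the sum follows from $\sum_{j<P}2^j(P-j)\le2^{P+1}$ and the monotonicity of $N_k$.

For $j\le P$ form a partition $\mathcal P_j$ as follows. Start at $0$, and end each arc at the first division point where $\beta$ has changed by at least $4\pi2^j$, or on returning to $0$. There are $m_j\le\min(m,1+N_{2^j})$ arcs, and $\operatorname{osc}\beta\lesssim2^j$ on each.

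For every $j$, give each arc of $\mathcal P_j$ the mass $2^{j-P-2}/m_j$, shared equally among the $I_l$ it contains. This uses a total mass less than $1/2$. Share the rest equally among all $I_l$, and let $\mu_l$ be the total mass of $I_l$.

Each arc of $\mathcal P_j$ now has $x$-length at least $1/(4K_j)$. On each of them, let $\beta_j$ interpolate the end values of $\beta$ by a rescaled copy of one fixed smooth step function which is constant near its ends. ∎

### 4.5. The distance formula

**Theorem.** *Let $c_0,c_1$ lie in the same component of $\operatorname{Imm}$, and let $\Lambda=\Lambda(c_0,c_1)$. If $d\ge3$, then*
$$\operatorname{dist}_2(c_0,c_1)\asymp\log(1+\Lambda).$$
*If $d=2$, then*
$$\log(1+\Lambda)+\tau\lesssim\operatorname{dist}_2(c_0,c_1)\lesssim\log(1+\Lambda)+\bar\tau,$$
*and also $\operatorname{dist}_2(c_0,c_1)\lesssim(1+\operatorname{osc}\beta)\log(1+\Lambda)$.*

Taking the infimum over reparametrizations gives the corresponding estimates on $B_i$.

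**Proof.** The lower bounds are 2.2 and 2.3. If $\Lambda<\varepsilon_0$, the upper bounds follow from 3.1. Otherwise choose $M$ with $\nu_{Z_0}(M)\le2\Lambda$ and put $F=2+\|M\|_{Z_0}$. Then $1+\log F\lesssim\log(1+\Lambda)$. By 3.2 and 4.3, it only remains to show that in the plane
$$\delta(Z_0,Z_1)\lesssim\log F+\bar\tau .$$

Take the $m\le F^C$ arcs of 4.3 and apply 4.4 to $\beta-\beta(0)$. Let $\chi_l$ be a standard bump function of $\sigma$, supported inside $I_l$ and equal to $1$ on its middle half. The lengths of $I_l$ after the two boosts $\exp(\pm r\chi_l\hat e_1)$ add up to at least $(\ell/m)\cosh r$. Its original length is $\ell/m\le2\mu_l\ell$. By continuity, some $r_l$ with $|r_l|\lesssim\log(2m)$ gives $I_l$ the length $2\mu_l\ell$.

Put $S=\exp(\sum r_l\chi_l\hat e_1)$. Then $\|S\|_{Z_0}\le F^C$, so $\delta(Z_0,SZ_0)\lesssim\log F$ by 4.3. The normalized arclength of $SZ_0$ is a coordinate $x$ as in 4.4, and rotating tangents does not change it.

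For each $j<P$ we rotate the tangents through $\beta_j-\beta_{j+1}$ in $2^j$ equal steps. Each step has bounded angle and norm $\lesssim K_j$. By 4.3 and 4.4,
$$\delta(SZ_0,e^{i\beta_0}SZ_0)\lesssim\sum_{j<P}2^j\log K_j\lesssim\bar\tau.$$
The remaining loop $MS^{-1}e^{-i\beta_0}$ is contractible and has norm at most $F^C$. The angle from $e^{i\beta_0}SZ_0$ to $Z_1$ has bounded oscillation. So one more use of 4.3 reaches $Z_1$ at cost $C\log F$. ∎

## 5. Metrics of higher order

For $n>2$ there is no analogue of (2), because the norm depends on derivatives of the arclength density. We replace section 3 by a geometric device.

### 5.1. A Lipschitz bound for the energy

By the Poincaré inequality, closed curves satisfy $\|v\|_{n-1}^2\asymp E_n\ge4\pi^2$.

**Lemma.** *The functions $\log\ell$ and $\log\|v\|_{n-1}$ are globally Lipschitz for $\operatorname{dist}_n$.*

**Proof.** We have $\partial_t\log\ell=\int\langle g,v\rangle d\sigma$, which gives the first claim. With $a=\langle g,v\rangle-\partial_t\log\ell$,
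$$\partial_tv=g-\langle g,v\rangle v,\qquad\partial_td\sigma=a\,d\sigma,\qquad[\partial_t,D]=-aD .$$
So $\partial_tD^jv$ is $D^j\partial_tv$ plus a linear combination of the products $D^la\,D^{j-l}v$, $l<j$. We use the Moser inequality
$$\|D^lf_1\,D^{j-l}f_2\|_{L^2}\lesssim\sup|f_1|\,\|f_2\|_j+\|f_1\|_j\sup|f_2|.$$
Since $|v|=1$, it bounds $\|a\|_{n-1}$, and then all these terms for $j\le n-1$, by $C\|g\|_{n-1}\|v\|_{n-1}$. ∎

### 5.2. Closing a configuration with an attached loop

Call a configuration *flat* if $v$ is constant near $\theta=0$. A path of flat configurations is *admissible* if $\partial_tz=|z|g$ with $g$ independent of $\theta$ near $0$. Let $\delta_n$ be the infimum of $\int\|g\|_{n-1}dt$ over admissible paths. It is invariant under a common rescaling, and under a common reparametrization fixing $0$.

Fix a closed plane curve $b:[0,1]\to\mathbb R^2\subset\mathbb R^d$ of unit speed and rotation index zero, with $b(0)=0$ and $b'=e_1$ near both ends. Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ near $1$, and put $C_0=2\max|\chi'|$.

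Let $z$ be flat and $p=\int z\,d\theta$. Choose $\lambda>0$ with $\lambda\ge C_0|p|$, and a rotation $Q$ with $Qe_1=v(0)$. Follow $\int_0^\theta z$ from $0$ to $p$, and return along
$$x\mapsto\lambda Qb(x)+\chi(x)p,\qquad0\le x\le1 .$$
This defines a smooth immersed shape $\Gamma(z,\lambda,Q)$. We write $\Gamma(z)$ when $\lambda=C_0\ell$, with any choice of $Q$.

**Lemma.** *Let $z$ move admissibly, with $\lambda\asymp\ell$. Then $\Gamma(z,\lambda,Q)$ has a parametrization whose $G^n$-speed is $\lesssim\|g\|_{n-1}+|\partial_t\log\lambda|+|\partial_tQ|$. Consequently*
$$\operatorname{dist}_n(\Gamma(z),\Gamma(z'))\lesssim1+\delta_n(z,z').$$

**Proof.** Let $\xi(x)$ be smooth, equal to $x$ near $0$ and to $x-1$ near $1$. Reparametrize the attached arc by the flow of
$$\big(\langle g(0),v(0)\rangle-\partial_t\log\lambda\big)\,\xi\,\partial_x.$$
The resulting velocity $h$ is continuous at the two junctions. On both sides of each junction,
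$$D_sh=\partial_tv(0)+\langle g(0),v(0)\rangle v(0)=g(0).$$
So $h$ is smooth, and a smooth initial parametrization stays smooth.

On the first arc $D_sh=g$. The attached arc, divided by $\lambda$, has bounded derivatives and speed at least $1/2$, and $|\partial_tp|\le\ell\sup|g|$. This gives the speed bound.

Along any admissible path we can choose $Q$ with $|\partial_tQ|\le|g(0)|$. A final change of $Q$ has bounded cost, since $SO(d-1)$ is compact and connected. ∎

### 5.3. Creating the attached loop

**Lemma.** *Let $c\in\operatorname{Imm}$ and $K=2+\|v\|_{n-1}$. There is a closed flat configuration $z$ such that both its shape and $\Gamma(z)$ are within distance $C\log K$ of $[c]$. For $d=2$, the angle from $c$ to a reparametrization of $z$ is bounded.*

**Proof.** Put $\omega=v(0)$. Fix a smooth function $\psi$ on $S^1$ of mean zero, with $\int|\psi|\le1/4$ and $\psi=1$ on some interval $[0,\eta]$. Deform $c$ with $g=\psi(\sigma_t)\omega$, where $\sigma_t$ is the current normalized arclength. Explicitly, $Z_t=\exp(r\hat\omega)Z_0$ with $\partial_tr=\psi(\sigma_t)$. The right side is a bounded, locally Lipschitz function of $r\in C^0$, and it has one more derivative than $r$. So there is a global smooth solution. The curves stay closed, the speed is bounded, and $\partial_t\log\ell\le1/4$.

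Let $I$ be the arc which initially is $0\le\sigma\le K^{-C_1}$, and let $x\in[0,1]$ be its rescaled initial arclength. Initially
$$\|v-\omega\|_{H^{n-1}(dx)}\le CK^{1-C_1/2}\quad\text{on }I,$$
which is as small as we wish if the constant $C_1$ is large. As long as $\sigma_t(I)\le\eta$, this arc undergoes the constant boost $a_t$. So $\langle v,\omega\rangle\ge1/2$ on it, and $\partial_t\log\sigma_t(I)\ge1/4$. Thus $\sigma_t(I)=\eta$ at some time $R\lesssim\log K$.

At that time the $x$-derivative of the arc is a constant multiple of
$$\tfrac12(u_+-e^{-2R}u_-)\,\omega+e^{-R}w,$$
where $u_\pm,w$ are the coordinates of the initial unit tangent. After rescaling, the arc is therefore $H^n$-close to a straight segment. Linear interpolation with a cutoff makes its middle half straight, at bounded cost. Let $z$ be the resulting configuration, with the parameter origin moved to the middle of the straight piece. No tangent has turned by more than a bounded angle.

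We now use the relative Whitney–Graustein theorem [S]: plane immersed arcs which agree near their ends and have equal total turning are regularly homotopic relative to neighborhoods of the ends. So one fixed homotopy, transported by a similarity, inserts a copy of $b$ into the straight piece. That piece has length comparable to $\ell$, so the cost is bounded. We arrive at $\Gamma(z,\lambda,Q)$ with $\lambda\asymp\ell$, and 5.2 adjusts $\lambda$ at bounded cost. ∎

### 5.4. Changing the tangent field

For $K\ge2$, call a configuration *$K$-tame* if $\|z\|_{H^{n-1}(d\theta)}\le K$ and $|z|\ge1/K$.

**Lemma.** *Let $z,z'$ be flat, $K$-tame, and equal near $0$. If $|v-v'|\le1/10$ everywhere, then $\delta_n(z,z')\lesssim\log K$.*

**Proof.** Take a fixed finite partition of unity $\psi_j$ on $S^{d-1}$, subordinate to caps of radius $1/10$. Pass from $z$ to $z'$ by adding the terms $\psi_j(v)(z'-z)$ one at a time. All intermediate configurations are $K^C$-tame. We may therefore assume that $z'-z$ has compact support in an open set $U$ on which
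$$|\langle v,\omega\rangle|\le\tfrac12,\qquad|\langle v',\omega\rangle|\le\tfrac12$$
for some unit vector $\omega$. On $U$ the coordinates $u_\pm,u'_\pm$ of 2.1 are then at least $K^{-C}$.

Define an intermediate configuration on $U$ by
$$u''_+=u_+,\qquad u''_-=u'_-,\qquad w''=w'\sqrt{u_+/u'_+}.$$
It agrees with $z$ wherever $z=z'$. We join $z$ to $z''$. The passage from $z''$ to $z'$ is the same, with $-\omega$ in place of $\omega$.

First apply the constant boost $a_R$. Then keep $u_+$ fixed and move $w$ linearly to $w''$, with $u_-=|w|^2/u_+$, all in the coordinates before the boost. Finally apply $a_{-R}$. This path is admissible, and the boosts cost $2R$.

In the middle stage $g$ has compact support in $U$. There the arclength density is $e^R\rho$, and
$$\rho=\tfrac12(u_++e^{-2R}u_-)\in[K^{-C},K^C],\qquad g=e^{-R}\rho^{-1}\big(\partial_tw-\tfrac12e^{-R}(\partial_tu_-)\,\omega\big).$$
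The total length $\ell_R$ is at most $e^RK^C$. For $1\le j\le n-1$,
$$\int|D^jg|^2d\sigma=(e^{-R}\ell_R)^{2j-1}\int_U\big|(\rho^{-1}\partial_\theta)^jg\big|^2\rho\,d\theta .$$
By the chain rule and the Sobolev embedding on $S^1$, we have pointwise
$$|(\rho^{-1}\partial_\theta)^jg|\le e^{-R}K^C\big(1+|\partial_\theta^{n-1}z|+|\partial_\theta^{n-1}z'|\big),$$
and $|g|\le e^{-R}K^C$. Hence $\|g\|_{n-1}\le e^{-R}K^C$. Take $R=C\log K$. ∎

### 5.5. The distance from a fixed shape

**Theorem.** *Fix $n\ge2$ and a curve $c_*$. For $c$ in its component put $\Psi(c)=|\log\ell|+\log E_n(c)$. If $d\ge3$, then*
$$1+\operatorname{dist}_n([c_*],[c])\asymp\Psi(c).$$
*If $d=2$, parametrize both curves with constant speed and let $\beta$ be the angle from $c_*$ to $c$. Then*
$$\Psi(c)+\tau\lesssim1+\operatorname{dist}_n([c_*],[c])\lesssim\Psi(c)+\tau\log(2+\tau).$$
*Here the constants depend also on $c_*$.*

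**Proof.** Put $K=2+\|v\|_{n-1}$. We use the following observation. If $\beta'-\beta\circ\varphi$ has bounded oscillation for some reparametrization $\varphi$, then for a bounded $k_0$
$$N_{k+k_0}(\beta')\le N_k(\beta),\qquad N_{k+k_0}(\beta)\le N_k(\beta').\tag{5}$$
The first $k_0$ counts are bounded by the total variation, which is at most $K^C$ for all angles occurring below.

Lemma 5.1 gives $\Psi\lesssim1+\operatorname{dist}_n$. In the plane, (5) applies to the angle $\beta'$ from $c_*$ to any $c\circ\varphi$, because $c_*$ has bounded total absolute curvature. So $\tau(\beta)\lesssim\tau(\beta')+\log K$, and 2.3 completes the lower bound.

For the upper bound, apply 5.3 to $c$ and $c_*$, obtaining $z$ and $z_*$. By 5.1, the length of $z$ is within a factor $K^C$ of that of $c$, and its energy is at most $K^C$. At cost $C\Psi$ we rotate and rescale the fixed shape $\Gamma(z_*)$ so that $z_*$ and $z$ have the same length and the same direction at $0$.

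By 5.2 it suffices to estimate $\delta_n(z_*,z)$, and we may choose the two parametrizations separately. Take both of constant speed and rescale to $|z|=|z_*|=1$. They are then $K^C$-tame and equal near $0$. For $d\ge3$, Lemmas 4.2 and 5.4 join each of them to the constant configuration $z(0)$ at cost $C\log K$.

For $d=2$ write $z=e^{i\beta'}z_*$ with $\beta'=0$ near $0$. Then (5) holds. Apply 4.4 to $\beta'$, using $m\le K^C$ equal arcs. By adding bump functions to $1$, choose $\rho\ge1$ with $\rho=1$ near $0$, $\int_{I_l}\rho\,d\theta=2\mu_l$ and $\|\rho\|_{C^n}\le K^C$. Put $x(\theta)=\frac12\int_0^\theta\rho$, and proceed in three stages:
$$z_*\ \longrightarrow\ \rho\,(z_*\circ x)\ \longrightarrow\ e^{i\beta_0}\rho\,(z_*\circ x)\ \longrightarrow\ z .$$

In the first and last stages the two ends are $K^C$-tame, agree near $0$, and make a bounded angle. Interpolating their logarithms in boundedly many steps costs $C\log K$, by 5.4.

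In the middle stage we use the coordinate $x$, and pass linearly from $\beta_{j+1}$ to $\beta_j$ in $C2^j$ steps. The configurations which occur are $(2^jK_j)^C$-tame. By 5.4 and 4.4 the cost is $\lesssim\bar\tau(\beta')+P2^P$. By (5), we have $\bar\tau(\beta')\le\bar\tau(\beta)+C\log K$ and $2^P\lesssim1+\tau(\beta)$. Now (1) finishes the proof. ∎

## 6. Examples

### 6.1. Rotations and dilations

Rotating a parametrized curve rigidly through a fixed angle, or dilating it by a fixed factor, can take a path of length about $E_2^{1/2}$. The distances are much smaller, and they differ from each other:
$$\operatorname{dist}_2(c,Qc)\lesssim|Q-I|^{1/2}\quad(Q\in SO(d)),\qquad\operatorname{dist}_2(c,2c)\asymp\log E_2(c).$$
The upper bounds follow from 4.5 with $M=Q$ and $M=\exp(\hat v\log2)$.

For the lower bound, let $\zeta=(1,v)$ and suppose $M\zeta=2\zeta$. Then $2D\zeta-MD\zeta=(DM)\zeta$. Both $D\zeta$ and $MD\zeta$ are Lorentz orthogonal to $\zeta$. On that hyperplane the Lorentz form gives a seminorm, bounded by the Euclidean norm, in which both vectors have size $|Dv|$. Thus $|Dv|\le\sqrt2\,|DM|$, and $\Lambda^2\ge E_2/2$.

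### 6.2. Ripples and spirals

If $f$ is smooth and has period $1/2$, then $z=e^{i(2\pi\theta+f)}$ defines a closed plane curve $c_f$ of length one. The curve $c_0$ is a circle. For $f=T\sin4\pi N\theta$, with $T\ge1$ and an integer $N\ge1$, we get
$$\operatorname{dist}_2(c_0,c_f)\asymp T\log(2N).$$
Indeed $\Lambda\lesssim TN$. We have $4N\le N_k\le NT/k$ for $k\le T/2\pi$, and $N_k=0$ for larger $k$. Now apply 4.5, together with 5.1 when $T<2\pi$.

The stretching used in our constructions cannot be avoided. Put
$$\mathcal F(c)=\int(\kappa^2+\ell^{-2})^{1/4}ds=\int\big((\kappa|z|^2)^2+(|z|^2/\ell)^2\big)^{1/4}d\theta .$$
From $\partial_t(\kappa|z|^2)=|z|^2\langle D_sg,Jv\rangle$ we obtain
$$|\partial_t\mathcal F|\lesssim\sqrt\ell\,\|g\|_Z .\tag{6}$$
For $T=1$ we have $\mathcal F(c_f)\asymp\sqrt N$. So for large $N$, every path from $c_0$ to $c_f$ of at most twice the minimal length contains a curve of length $\gtrsim N/\log^2N$, although both its ends have length one.

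Now consider the constant coefficient metric $\int(|h|^2+A|D_s^2h|^2)\,ds$. There $\sqrt\ell$ is Lipschitz [MM2, 4.7], and $\|g\|_Z$ is at most $C\sqrt\ell$ times the speed. By (6), a path of length $R$ between the same two curves satisfies $(1+R)^3\gtrsim\sqrt N$. So the logarithmic law fails for that metric.

### 6.3. Finite sets of shapes

**Theorem.** *There is a constant $C$ such that every finite metric space, multiplied by any sufficiently large factor, embeds with distortion at most $C$ in the shape space $(B_i,\operatorname{dist}_2)$ of plane curves.*

**Proof.** Let the space have $m\ge2$ points. Rescale it so that distinct points have distance at least $4$. Using distances to its points as coordinates, embed it isometrically in a cube $[0,L]^m$ with the maximum norm. To a point $x$ assign the increasing heights
$$h_j=H+4\pi(x_j+2jL),\qquad1\le j\le m,$$
where $H$ is so large that all heights lie in $[H,\frac32H]$.

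Cut $S^1$ into $2m^2$ equal arcs, and place a multiple of a fixed smooth unimodal bump on each. For every $j$ use $2m$ bumps of height $h_j$, in a fixed arrangement of period $1/2$. This gives a function $f$ and a shape $[c_f]$. Let another point $x'$ give $f'$, and put $\Delta=\max_j|x_j-x_j'|$. We show that
$$\operatorname{dist}_2([c_f],[c_{f'}])\asymp\Delta\log m .$$

For $\beta=f'-f$ we have $\Lambda\lesssim m^2\Delta$ and $N_k\le4m^2\Delta/k$, with $N_k=0$ for $k>2\Delta$. Theorem 4.5 gives the upper bound.

For the lower bound we may assume $x'_j-x_j=\Delta$ for some $j$. The angle from $c_f$ to $c_{f'}\circ\varphi$ is
$$\beta=f'\circ\varphi-f+2\pi(\varphi-\mathrm{id}),$$
and its last term has oscillation less than $2\pi$. The flanks of the bumps of $f'\circ\varphi$ provide $4m(m-j+1)$ arcs with disjoint interiors, across which $f'\circ\varphi$ changes by at least $h'_j$.

Suppose $f$ changes by more than $h_j$ across one of these arcs. Then one end lies in a bump of $f$ higher than $h_j$, at a value above $H$, while $f<H/2$ at the other end. So the arc contains in its interior one of the two points where that bump equals $3H/4$. There are only $4m(m-j)$ such points.

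Hence $\beta$ changes by at least $4\pi\Delta-2\pi$ across at least $4m$ of the arcs. This gives $\tau\gtrsim\Delta\log m$ for every $\varphi$, and 2.3 applies. ∎

Expander graphs on $m$ vertices need distortion $\gtrsim\log m$ to embed in Hilbert space [LLR], so the same holds for some sets of $m$ plane shapes. In particular, no map from shape space to a Hilbert space reproduces $\operatorname{dist}_2$ up to fixed multiplicative and additive errors.
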